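\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand\Lp{{\mathcal L}_+}
\newcommand\D{\mathcal D}
\newcommand\M{\mathcal M}
\newcommand\OO{\mathcal O}
\newcommand\JV{\mathcal{J}\Theta}
\newcommand\AV{\mathcal{AV}}
\newcommand\hh{\widehat{\#}}
\newcommand\wo{\widehat{\otimes}}
\newcommand\hL{\widehat{L}}
\newcommand\Z{\mathbb Z}
\newcommand\del{\partial}
\newcommand\End{\operatorname{End}}
\newcommand{\pd}[1]{\frac{\partial}{\partial#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Charged $D$-modules]
{Charged $D$-modules and sheaves of $AV$-modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billig and Bouaziz proved that a $D$-module charged by the bundle $\Lp$ of virtual jets of vector fields is a sheaf of $AV$-modules. We give a short self-contained proof of this theorem and of its converse. The proof does not use the local structure theorem for the Lie algebra of jets or for its enveloping algebra. Its ingredients are Taylor's formula, one commutator, and the linearity of curvature over functions.
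\end{abstract}

\maketitle

\section{Introduction}

Tensor fields on a smooth variety can be multiplied by functions and differentiated along vector fields. These operations obey the Leibniz rule, but they usually do not define a $D$-module, because the Lie derivative along $f\eta$ involves the derivatives of $f$. The notion of an $AV$-module, which asks for the Leibniz rule alone, covers such examples. It has been used to classify simple weight modules over the Lie algebras of vector fields on a torus \cite{BF} and on an affine space \cite{XL}.

Billig and Ingalls \cite{BI} built a sheaf of algebras $\AV$ out of jets of vector fields, which makes it possible to speak of $AV$-modules on a quasi-projective variety. The jets with zero underlying vector field are called virtual, and they form a sheaf of Lie algebras $\Lp$. The main theorem of Billig and Bouaziz \cite[Theorem 15]{BB} produces an $\AV$-module from an $\Lp$-charged $D$-module. The latter is an $\Lp$-module with a $D$-module structure in each \'etale chart, where the structures in different charts differ by a prescribed action of $\Lp$.

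The proof in \cite{BB} rests on the structure theorem of \cite{BI} (see \cite{XL, BIN} for the affine space). That theorem identifies the jets of vector fields in a chart with a semidirect product. One writes down maps in both directions and verifies that they are mutually inverse Lie homomorphisms, partly by the calculations of \cite{BIN}. One then decomposes the enveloping algebra into a tensor product, and compares the decompositions in two charts. More recently, Billig and Ingalls \cite{BI2} obtained a global semidirect decomposition on an affine algebraic group, by computing the brackets within and between its two summands.

The purpose of this note is to show that the theorem of Billig and Bouaziz needs none of these structure theorems. In a chart, every jet is uniquely the sum of a virtual jet and a combination of the jets of the coordinate vector fields. Hence there is only one candidate for the action. Its failure to preserve brackets is bilinear over functions, so it can be tested on generators, where it vanishes by the axioms of a charged module. Independence of the chart is tested on the same generators. The bracket of two virtual jets, the transition functions of $\Lp$ and the structure of the enveloping algebra never enter the argument.

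The tools are not new. The Taylor isomorphism goes back to Grothendieck \cite[\S 16]{G}. Bilinearity of curvature and the use of local flat splittings are standard for transitive Lie algebroids \cite{M}. The splitting that we use appears in \cite{BI}, and the commutator in Lemma \ref{taylor}(2) is one of the brackets found in \cite{BI} and, for groups, in \cite{BI2}. Our contribution is the observation that this commutator is enough.

Section \ref{defs} contains the definitions, Section \ref{jets} the one lemma that we need, and Section \ref{constr} the proof of the main result, Theorem \ref{main}. In Section \ref{change}, on which that proof does not depend, we recover the coordinate description of $\Lp$, and we deduce without calculation the invariance of the axioms proved in \cite[Lemma 14]{BB}.

\section{Sheaves of $AV$-modules}
\label{defs}

Let $Z$ be a smooth irreducible quasi-projective variety of dimension $n$ over an algebraically closed field $K$ of characteristic $0$. Its sheaves of functions, vector fields and differential operators are denoted by $\OO$, $\Theta$ and $\D$, and their sections over an affine open set $U$ by $A$, $V$ and $D$. We recall the definitions from \cite{BI, BB}.

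The Lie algebra $A \# V$ is the space $A \otimes_K V$ with the bracket
\begin{equation}
\label{bracket}
[f \# \eta, \, g \# \mu] = f \eta(g) \# \mu - g \mu(f) \# \eta + fg \# [\eta, \mu].
\end{equation}
It is a module over $A \otimes_K A$, and we let $A$ act through the first factor. The {\it anchor} is the Lie homomorphism $A \# V \to V$, $f \# \eta \mapsto f\eta$. Writing $\xi(f)$ for the derivative of $f$ along the anchor of $\xi$, we have
\begin{equation}
\label{leibniz}
[\xi, f \zeta] = \xi(f) \zeta + f [\xi, \zeta].
\end{equation}

Let $\Delta \subset A \otimes_K A$ be the ideal of the diagonal. For $m \geq 1$ the subspace $\Delta^m (A \# V)$ is a Lie ideal. Indeed, its elements $\zeta$ have zero anchor, so that $[f \# \eta, \zeta] = f [1 \# \eta, \zeta]$, and the derivation $\eta \otimes 1 + 1 \otimes \eta$ preserves $\Delta$. Thus the bracket, the anchor and (\ref{leibniz}) pass to the completion
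$$A \hh V = \varprojlim_m \, (A \# V) / \Delta^m (A \# V).$$
This is the space of sections over $U$ of the sheaf $\JV$ of {\it jets of vector fields}. The sheaf $\Lp$ of {\it virtual jets} is the kernel of the anchor $\JV \to \Theta$.

The sheaf $\AV$ is the strong enveloping algebra of $\JV$. It is generated by the algebra $\OO$ and by $\JV$, subject to the relations $f \cdot \xi = f\xi$, \ $\xi \cdot f - f \cdot \xi = \xi(f)$ and $\xi \cdot \zeta - \zeta \cdot \xi = [\xi, \zeta]$. A {\it sheaf of $AV$-modules} is a module over $\AV$. In other words, it is an $\OO$-module $\M$ with $K$-linear maps $\rho: A \hh V \to \End_K \M(U)$ that commute with restrictions and satisfy
\begin{equation}
\label{rep}
\rho(f\xi) = f \rho(\xi), \qquad
[\rho(\xi), f] = \xi(f), \qquad
[\rho(\xi), \rho(\zeta)] = \rho([\xi, \zeta]).
\end{equation}
It suffices to give these maps for $U$ in a basis of affine open sets. A vector field $\eta$ acts through its jet $1 \# \eta$. We impose no finiteness, continuity or quasi-coherence conditions on $\M$.

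\section{Jets in an \'etale chart}
\label{jets}

An {\it \'etale chart} $(U, x)$ is an affine open set with algebraically independent functions $x_1, \ldots, x_n \in A$, such that $A$ is algebraic over $K[x_1, \ldots, x_n]$ and the partial derivatives extend to derivations $\del_i = \pd{x_i}$ of $A$. Charts cover $Z$, and a non-empty affine open subset of a chart is again a chart.

A derivation of $A$ that kills all $x_i$ is zero, by algebraicity. Therefore the $\del_i$ commute and form a basis of $V$. Since $U$ is smooth, the $dx_i$ form the dual basis of $\Omega^1(U)$. The monomials in the $\del_i$ span $D$ over $A$, and they are independent, as one sees by applying them to monomials in the $x_i$. So a $D$-module is an $A$-module with commuting $K$-linear operators $\nabla_1, \ldots, \nabla_n$ such that $[\nabla_i, f] = \del_i f$.

Put $e_i = 1 \# \del_i$, and for $f \in A$ write
$$f(x+X) = \sum_{s \in \Z_+^n} \frac{\del^s f}{s!} \, X^s \ \in \ A[[X]] = A[[X_1, \ldots, X_n]].$$

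\begin{lemma}
\label{taylor}
In an \'etale chart, the map $g \# f \del_j \mapsto g \, f(x+X) \pd{X_j}$ extends to an isomorphism of topological $A$-modules
$$A \hh V \cong \bigoplus_{j=1}^n A[[X]] \pd{X_j}.$$
Under this identification,

(1) $\Lp(U)$ consists of the series without constant term;

(2) $[e_i, \xi] = \del_i \xi$ for every jet $\xi$, where $\del_i$ is applied to the coefficients of the series.
\end{lemma}

\begin{proof}
By the Leibniz rule, $g \otimes f \mapsto g \, f(x+X)$ is a homomorphism of $A$-algebras $A \otimes A \to A[[X]]$. It maps $\Delta$ into the ideal $(X)$, and $\delta_i = 1 \otimes x_i - x_i \otimes 1$ to $X_i$. The classes $dx_i$ of the $\delta_i$ span $\Delta / \Delta^2 = \Omega^1(U)$, so the monomials $\delta^s$ of degree less than $m$ span $(A \otimes A)/\Delta^m$ over $A$. Their images $X^s$ form a basis of $A[[X]]/(X)^m$. Hence $(A \otimes A)/\Delta^m \cong A[[X]]/(X)^m$ for all $m$. As $A \# V$ is free over $A \otimes A$ on $e_1, \ldots, e_n$, the required isomorphism follows in the limit.

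The constant term of $g \, f(x+X)$ is $gf$, so the anchor is evaluation at $X = 0$. This gives (1). By (\ref{bracket}),
$$[e_i, \, g \# f \del_j] = (\del_i g) \# f \del_j + g \# (\del_i f) \del_j,$$
and the right-hand side corresponds to $\del_i \big( g \, f(x+X) \big) \pd{X_j}$. Now (2) follows by continuity.
\end{proof}

From now on we identify jets in a chart with their series. Then $e_i = \pd{X_i}$, and separating the constant term gives
\begin{gather}
\label{split}
A \hh V = A e_1 \oplus \ldots \oplus A e_n \oplus \Lp(U), \\
\label{const}
1 \# f \del_i = f e_i + \big( f(x+X) - f(x) \big) \pd{X_i}.
\end{gather}

\section{From charged $D$-modules to $AV$-modules}
\label{constr}

An {\it $\Lp$-module} is an $\OO$-module $\M$ with an $\OO$-linear morphism of sheaves of Lie algebras $\lambda: \Lp \to \mathcal{E}nd_{\OO} \M$.

\begin{definition}[{\cite[Definition 13]{BB}}]
\label{charged}
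An $\Lp$-charged $\D$-module is an $\Lp$-module $\M$ together with a $D$-module structure on the $A$-module $\M(U)$ for each \'etale chart $(U,x)$, compatible with shrinking $U$. The operators $\nabla^x_i$ by which the $\pd{x_i}$ act must satisfy two conditions.

(C1) For all $\ell \in \Lp(U)$ we have $[\nabla^x_i, \lambda(\ell)] = \lambda(\del_i \ell)$.

(C2) On the overlap of charts $(U_1, x)$ and $(U_2, y)$, with $h_{ij} = \del y_j / \del x_i$,
$$\nabla^x_i = \sum_{j=1}^n \left( h_{ij} \nabla^y_j + \lambda \Big( \big( h_{ij}(y+Y) - h_{ij}(y) \big) \pd{Y_j} \Big) \right).$$
\end{definition}

Morphisms of charged modules are the $\OO$-linear maps that commute with $\lambda$ and with all $\nabla^x_i$.

\begin{theorem}
\label{main}
Every $\Lp$-charged $\D$-module $\M$ has a unique structure $\rho$ of a sheaf of $AV$-modules that extends the actions of $\OO$ and $\Lp$, and for which vector fields act in each \'etale chart by
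\begin{equation}
\label{action}
\rho \left( 1 \# f \pd{x_i} \right) = f \nabla^x_i + \lambda \Big( \big( f(x+X) - f(x) \big) \pd{X_i} \Big).
\end{equation}
Conversely, every sheaf of $AV$-modules comes from exactly one $\Lp$-charged $\D$-module, and the two categories are isomorphic.
\end{theorem}

\begin{proof}
{\it The action in a chart.} By (\ref{split}), there is exactly one $A$-linear map $\rho_x : A \hh V \to \End_K \M(U)$ with
$$\rho_x(e_i) = \nabla^x_i, \qquad \rho_x(\ell) = \lambda(\ell) \ \text{ for } \ell \in \Lp(U).$$
By (\ref{const}), it satisfies (\ref{action}). Since (\ref{action}) with $f = 1$ prescribes $\rho(e_i)$, no other choice is possible.

We check (\ref{rep}). The first relation holds by construction. The second is $A$-linear in $\xi$, and it holds for $\xi = e_i$ and for $\xi \in \Lp(U)$. For the third, consider the curvature
$$R(\xi, \zeta) = [\rho_x(\xi), \rho_x(\zeta)] - \rho_x([\xi, \zeta]).$$
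The first two relations and (\ref{leibniz}) give
$$R(\xi, f\zeta) = f R(\xi, \zeta) + \xi(f) \rho_x(\zeta) - \xi(f) \rho_x(\zeta) = f R(\xi, \zeta).$$
Being skew-symmetric, $R$ is $A$-bilinear, so it is enough to evaluate it on the generators in (\ref{split}). By Lemma \ref{taylor}(2), $[e_i, e_j] = 0$ and $[e_i, \ell] = \del_i \ell$. Thus for $\ell, \ell' \in \Lp(U)$,
\begin{align*}
R(e_i, e_j) &= [\nabla^x_i, \nabla^x_j] = 0 && \text{as $\M(U)$ is a $D$-module,} \\
R(e_i, \ell) &= [\nabla^x_i, \lambda(\ell)] - \lambda(\del_i \ell) = 0 && \text{by (C1),} \\
R(\ell, \ell') &= [\lambda(\ell), \lambda(\ell')] - \lambda([\ell, \ell']) = 0 && \text{as $\M$ is an $\Lp$-module.}
\end{align*}

{\it Gluing.} The maps $\rho_x$ commute with restrictions, because $\nabla^x_i$ and $\lambda$ do. On the overlap of two charts, $\rho_x$ and $\rho_y$ both equal $\lambda$ on virtual jets. Also $\pd{x_i} = \sum_j h_{ij} \pd{y_j}$, so by (\ref{action}) for $\rho_y$, the right-hand side of (C2) is $\rho_y(1 \# \pd{x_i}) = \rho_y(e_i)$. Thus (C2) says exactly that
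$$\rho_x(e_i) = \rho_y(e_i).$$
By (\ref{split}), $\rho_x = \rho_y$. Hence these maps make $\M$ a sheaf of $AV$-modules.

{\it The converse.} Given $\rho$ satisfying (\ref{rep}), we must take $\lambda = \rho|_{\Lp}$ and $\nabla^x_i = \rho(e_i)$. By (\ref{rep}) and Lemma \ref{taylor}(2), these define an $\Lp$-module and local $D$-modules satisfying (C1). Applying $\rho$ to (\ref{const}) gives (\ref{action}). Formula (\ref{action}) in the chart $y$, applied to $\sum_j h_{ij} \pd{y_j}$, gives (C2). Finally, by (\ref{split}), an $\OO$-linear map commutes with $\rho$ if and only if it commutes with $\lambda$ and with all $\nabla^x_i$.
\end{proof}

\begin{remark}
Let $\hL_+$ be the Lie algebra of formal vector fields in $X_1, \ldots, X_n$ over $K$ that vanish at the origin. In \cite{BB} the space $\Lp(U)$ is written as $A \otimes \hL_+$, and (C1) is displayed on the elements $f \otimes g(X) \pd{X_j}$, which span this tensor product. The tensor product has to be completed, as noted in the revised arXiv version of \cite{BI}, and we have stated (C1) for all of $\Lp(U)$ accordingly. This loses no generality, since by the converse (C1) holds in this form in every sheaf of $AV$-modules. If each section of $\M$ is killed by all series of sufficiently high order, then (C1) for monomials implies (C1) in general, by truncation.
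\end{remark}

\section{Virtual jets and changes of coordinates}
\label{change}

We have used $\Lp$ only through its definition as the kernel of the anchor. To construct examples, one also wants its description as a bundle with fiber $\hL_+$, given in \cite{BI, BB}. We include a proof, so that Theorem \ref{main} can be applied with either description. The cancellation used in part (1) also occurs in \cite{BI2}.

\begin{proposition}
\label{bundle}
(1) In an \'etale chart, the bracket on $\Lp(U)$ is the commutator of $A$-linear derivations of $A[[X]]$. Thus $\Lp(U) \cong A \wo \hL_+$ as Lie algebras.

(2) On the overlap of two charts, the expansion of a jet in $y$ is obtained from its expansion in $x$ by the substitution
$$X_i \mapsto x_i(y+Y) - x_i(y), \qquad \pd{X_i} \mapsto \sum_{j=1}^n h_{ij}(y+Y) \pd{Y_j}.$$
\end{proposition}

\begin{proof}
(1) Let $\xi = \sum_a f_a \# \eta_a$ and $\zeta = \sum_b g_b \# \mu_b$ be finite sums with zero anchor. The first two terms of (\ref{bracket}) then sum to zero, leaving
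$$[\xi, \zeta] = \sum_{a,b} f_a g_b \# [\eta_a, \mu_b].$$
The map $f \del_j \mapsto f(x+X) \pd{X_j}$ preserves commutators, because $\pd{X_i} f(x+X) = (\del_i f)(x+X)$. This proves the claim for $\xi$ and $\zeta$. Such elements include all polynomials in $X$ that lie in $\Lp(U)$, so they are dense, and the general case follows by continuity.

(2) The right-hand sides are the expansions in $y$ of $1 \otimes x_i - x_i \otimes 1$ and of $1 \# \pd{x_i}$. By the proof of Lemma \ref{taylor}, expansion is continuous and respects multiplication by $A \otimes A$.
\end{proof}

The invariance of (C1) under a change of coordinates is established in \cite[Lemma 14]{BB} by expanding the commutator with the chain rule. Here it is a consequence of the proof of Theorem \ref{main}.

\begin{corollary}
Let $\M$ be an $\Lp$-module, and let $(U,x)$ and $(U,y)$ be \'etale charts on the same open set. Suppose that operators $\nabla^y_j$ make $\M(U)$ a $D$-module satisfying (C1) in the chart $y$. Then the operators $\nabla^x_i$ defined by (C2) make $\M(U)$ a $D$-module satisfying (C1) in the chart $x$.
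\end{corollary}

\begin{proof}
The first step of the proof of Theorem \ref{main} gives a map $\rho_y$ satisfying (\ref{rep}), and (C2) reads $\nabla^x_i = \rho_y(1 \# \pd{x_i})$. The claim follows from (\ref{rep}) and Lemma \ref{taylor}(2) in the chart $x$.
\end{proof}

\end{document}
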